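# Optimal Quantum Zeno Readout and Entanglement of Ultracold Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a chemical reaction of rate $\gamma$, acting for a time $T$, can read out a polar molecule or entangle it with an atom. For both tasks the smallest possible error is exactly $4/(\gamma T+8)$. This holds for every value of $\gamma T$, with arbitrary local control and any number of auxiliary levels. We give explicit protocols reaching this limit, and they outperform the standard Zeno blockade. For a controlled-Z gate, the smallest error is asymptotically $\pi^2/\gamma T$, $\pi^2/2\gamma T$ or $4/\gamma T$, according to whether no particle, only the atom, or both particles can be measured.

---

A fast reaction can prevent two particles from occupying the same site, as observed for polar molecules in optical lattices [1]. Jamadagni, Ospelkaus, Santos and Weimer proposed to use this quantum Zeno blockade to control molecules with atoms [2], a goal also pursued with Rydberg interactions [3]. By numerically optimizing polynomial sweeps, they obtained an entanglement fidelity of $0.913$ for a reaction rate 50 times the hopping rate. This leaves open how well the reaction can perform with the best possible control.

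The mechanism goes back to interaction-free measurements [4], where absorption bounds are known for passive objects [5]. It has been used to design Bell-state sources [6] and gates [7–9], with errors calculated for particular protocols. Bounds over all local controls exist for Hermitian interactions [10]. The closest is that of Doultsinos, Delakouras and Petrosyan, who bound the decay error of Rydberg entanglement by following the largest Schmidt coefficient [11]. We adopt this strategy for Bell states. In our problem, however, the loss is itself the only interaction, and we know of no earlier sharp bound.

In this Letter, we establish the following optimal errors, counting every reaction as a failure.

| Task | Particles measured | Optimal error | Standard blockade (leading order) |
|---|---|---|---|
| Readout of a molecular qubit | atom | $4/(\gamma T+8)$ | $\pi^2/2\gamma T$ |
| Bell state | both allowed, none needed | $4/(\gamma T+8)$ | $\pi^2/2\gamma T$ |
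| Controlled-Z (CZ) gate | both | $4/(\gamma T+8)$ | $\pi^2/\gamma T$ |
| CZ gate | atom | $(\pi^2/2+o(1))/\gamma T$ | $\pi^2/\gamma T$ |
| CZ gate | none | $(\pi^2+o(1))/\gamma T$ | $\pi^2/\gamma T$ |

The first three entries are exact, and the last two refer to $\gamma T\to\infty$. The last entry assumes that auxiliary degrees of freedom end in a product state.

We first define the model and treat readout. We then turn to Bell states and gates, and finish with the removal of rotational excitations and estimates for NaK.

***Model.—*** The molecule ($m$) and the atom ($a$) have Hilbert spaces of arbitrary finite dimension, comprising positions, internal levels and auxiliary qubits. Let $P_m$ and $P_a$ project onto the reactive site, and let $\Pi=P_m\otimes P_a$. As long as no reaction occurs, the unnormalized state obeys

$$
\dot\psi=-i[H_m(t)+H_a(t)]\psi-\frac{\gamma}{2}\Pi\psi ,\qquad 0\le t\le T. \tag{1}
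$$

The local Hamiltonians are arbitrary, so Eq. (1) includes the sweeps of Ref. [2]. The particles are initially unentangled.

We also permit finitely many instantaneous local unitaries and, where stated, local measurements. All later controls may depend on the outcomes. Each sequence of Kraus operators defines a branch $r$ with an unnormalized pure state.

Let $z^2$ be the sum of $\|\Pi\psi\|^2$ over the branches and input states under consideration. The reaction probability, summed over these inputs, is $L=\gamma\int_0^T z^2dt$. The Cauchy–Schwarz inequality gives

$$
\ell\equiv\frac{\gamma}{2}\int_0^T z\,dt\le\frac12\sqrt{\gamma TL}. \tag{2}
$$

Each of our bounds shows that a task requires a minimal value of $\ell$. The quantities we follow are invariant under local unitaries. We therefore derive the bounds in the interaction picture, where $\dot\psi=-\gamma\Pi\psi/2$ and $\Pi$ is a time-dependent product projector. These quantities are Lipschitz between measurements, and derivatives are understood almost everywhere.

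For comparison, the standard blockade drives the atom from an outer site $|R\rangle$ to the reactive site $|C\rangle$ with constant hopping $J=\theta/T$. If the molecule occupies $C$, the amplitude to remain in $R$ is

$$
c_\theta=e^{-\gamma T/4}\Big[\cosh\kappa T+\frac{\gamma}{4\kappa}\sinh\kappa T\Big]=1-\frac{2\theta^2}{\gamma T}+O\big((\gamma T)^{-2}\big), \tag{3}
$$

where $\kappa^2=\gamma^2/16-J^2$. The choice $\theta=\pi/2$ performs a readout or prepares a Bell state [4,6], and $\theta=\pi$ gives a CZ gate [9]. This yields the last column of the table.

***Detection of the molecular state.—*** The molecule starts in $|0\rangle$ or $|1\rangle$ with equal probability, and only the atom is measured. Let $F$ be the probability of a correct answer without a reaction. We show that

$$
\sup F=1-\frac{4}{\gamma T+8}. \tag{4}
$$

Consider one branch, with states $\psi_0,\psi_1$ for the two inputs, and define

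$$
h=\max_M \operatorname{Re}\langle\psi_0|M|\psi_1\rangle,\qquad d^2=\|\psi_0\|^2+\|\psi_1\|^2-2h. \tag{5}
$$

Here $M=|\mu_0\rangle\langle\mu_1|\otimes 1$ runs over pairs of molecular unit vectors. Initially $h=1$ and $d=0$. A measurement of the atom cannot decrease $\sum_r h_r$, since we may keep the same $M$ for every outcome. Hence it cannot increase $D^2=\sum_r d_r^2$.

For the maximizing $M$, put $X=\operatorname{Re}\langle\psi_0|\Pi M+M\Pi|\psi_1\rangle$. Then $\dot h=-\gamma X/2$ and $\partial_t d^2=\gamma(X-z_r^2)$, where $z_r^2$ is this branch's contribution to $z^2$. For $\tau>0$ and $S=1+\tau\Pi$, we have the identity

$$
M+\tau(\Pi M+M\Pi)=S\tilde MS,\qquad \tilde M=M-\frac{\tau^2}{(1+\tau)^2}\Pi M\Pi .
$$

On each eigenspace of $P_a$, the operator $\tilde M$ is the molecular matrix $|\mu_0\rangle\langle\mu_1|$ with at most one block scaled down. That matrix has Hilbert–Schmidt norm at most one, so $\|\tilde M\|\le1$. It follows that

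$$
2h+2\tau X\le\|S\psi_0\|^2+\|S\psi_1\|^2=\|\psi_0\|^2+\|\psi_1\|^2+(2\tau+\tau^2)z_r^2 .
$$

Optimizing over $\tau$ gives $X-z_r^2\le d\,z_r$. Summing over branches, we obtain $\partial_tD^2\le\gamma Dz$ and thus $D(T)\le\ell$.

Let $W$ be the probability of a wrong answer without a reaction, so that $L=2(1-F-W)$. Since $h\le\|\psi_0\|\|\psi_1\|$ in each final branch, Cauchy–Schwarz gives $D^2\ge2(\sqrt F-\sqrt W)^2$. With Eq. (2), this implies

$$
\sqrt F\le\sqrt W+\tfrac12\sqrt{\gamma T(1-F-W)}\le\sqrt{(1+\gamma T/4)(1-F)},
$$

which is the upper bound in Eq. (4).

To reach the bound, we always expose the currently less likely molecular state to the reaction and keep the other outside. Feedback on the current best guess is the idea behind Dolinar's receiver [12]; here it acts on the absorber.

We divide $T$ into $K$ equal steps. At the start of a step, up to a factor common to the branch, the atomic amplitudes on $(C,R)$ are $(\zeta,v)$ for the exposed state and $(\zeta+D,v)$ for the hidden one. The number $\zeta$ is fixed, and initially $D=0$ and $\zeta^2+v^2=1$. The Gram matrix of these two vectors is

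$$
G(n,D,b)=\frac12\begin{pmatrix}n+b&n-D^2\\ n-D^2&n-b\end{pmatrix},\qquad b=D(D+2\zeta),
$$

where $n=\zeta^2+(\zeta+D)^2+2v^2$.

During the step, the exposed amplitude decays to $\zeta'=\zeta e^{-\gamma T/2K}$. Thus $D$ grows by $\zeta-\zeta'$ and $n$ falls by $\zeta^2-\zeta'^2$. In terms of the new $D$, the imbalance is $b=D(D+2\zeta')$, which is smaller than $b_*=D(D+2\zeta)$. The Gram matrix is therefore a convex combination of $G(n,D,\pm b_*)$. Both matrices are positive provided that

$$
n\ge\zeta^2+(\zeta+D)^2. \tag{6}
$$

Any splitting of a Gram matrix into two positive parts is realized by a two-outcome measurement. Indeed, choose vectors $\phi_k^\pm$ having the two parts as their Gram matrices. The map sending the $k$th atomic state to $|+\rangle\phi_k^++|-\rangle\phi_k^-$ is then an isometry. We perform this measurement and exchange the exposed and hidden states upon the outcome $-$. A rotation of the atom restores the form assumed at the start of the step.

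The final measurement splits $G$ into the rank-one matrices with $b=\pm D\sqrt{2n-D^2}$. It gives $F=(n+D\sqrt{2n-D^2})/4$. For $K\to\infty$, the final values are $D=\gamma T\zeta/2$ and $n=2-\gamma T\zeta^2$. Choosing

$$
\zeta^2=\frac{8}{(\gamma T+4)(\gamma T+8)}
$$

yields $F=(\gamma T+4)/(\gamma T+8)$. These final values satisfy Eq. (6). At earlier times or finite $K$, $n$ is larger and $D$ is smaller, so Eq. (6) holds throughout. This proves Eq. (4).

***Atom-molecule entanglement.—*** Next, we allow measurements on both particles. Let $F$ be the fidelity with a Bell state, the figure of merit of Ref. [2]. We show that

$$
\max F=1-\frac{4}{\gamma T+8}. \tag{7}
$$

In a given branch, write $\psi=s\,e+\sigma\chi$. Here $s$ is the largest Schmidt coefficient, $e=e_m\otimes e_a$ is its Schmidt vector, $\chi$ is a unit vector in $e_m^\perp\otimes e_a^\perp$, and $\sigma\ge0$. The quantity $\Delta=\max(s-\sigma,0)$ has three properties, of which the first two are standard in entanglement conversion [13].

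First, let $\Xi$ be a unit vector whose Schmidt coefficients are at most $1/\sqrt2$, such as a Bell state times any auxiliary state. Then $|\langle\Xi|e\rangle|\le1/\sqrt2$, so $|\langle\Xi|\psi\rangle|\le(s+\sigma)/\sqrt2$ whenever $s\ge\sigma$. In all cases,

$$
|\langle\Xi|\psi\rangle|^2\le\|\psi\|^2-\Delta^2/2. \tag{8}
$$

Second, a local measurement cannot decrease $\sum_r\Delta_r^2$. We have $\Delta^2=\|\psi\|^2f(s^2/\|\psi\|^2)$, where $f(\lambda)=1-2\sqrt{\lambda(1-\lambda)}$ for $\lambda\ge1/2$ and $f=0$ otherwise. This function is convex and nondecreasing. The reduced state of the unmeasured particle is the sum of its reduced states over the outcomes, so $\sum_rs_r^2\ge s^2$. Jensen's inequality gives the claim.

Third, the reaction changes $\Delta$ at a limited rate,

$$
\dot\Delta\ge-\frac\gamma2\|\Pi\psi\|. \tag{9}
$$

At almost all times with $\Delta=0$ we have $\dot\Delta=0$. At almost all times with $\sigma=0$ we have $\dot\sigma=0$, and Eq. (9) follows from $|\dot s|\le\|\dot\psi\|$. In the remaining case,

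$$
\dot\Delta=-\frac\gamma2\operatorname{Re}\langle e-\chi|\Pi|\psi\rangle .
$$

This is nonnegative if $\Pi e=0$. Otherwise, write $P_me_m=p_mf_m$ and $P_ae_a=p_af_a$ with unit vectors $f_m,f_a$ and $p_m,p_a>0$. Set $p=p_mp_a$ and $q=\langle f_m\otimes f_a|\chi\rangle$. Because $\chi\in e_m^\perp\otimes e_a^\perp$,

$$
|q|\le\sqrt{(1-p_m^2)(1-p_a^2)}\le1-p .
$$

With $\Pi\chi=q\,f_m\otimes f_a+\xi$, where $\xi\perp f_m\otimes f_a$, we find

$$
\langle e-\chi|\Pi|\psi\rangle=(p-q^*)(sp+\sigma q)-\sigma\|\xi\|^2 .
$$

Since $|p-q^*|\le1$ and $|sp+\sigma q|\le\|\Pi\psi\|$, Eq. (9) follows.

The norm $(\sum_r\Delta_r^2)^{1/2}$ starts at one. By the last two properties, it ends at no less than $1-\ell$. Equations (8) and (2) now give

$$
1-F\ge\frac{4\ell^2}{\gamma T}+\frac12\max(1-\ell,0)^2\ge\frac{4}{\gamma T+8}. \tag{10}
$$

Equality requires only two positions per particle and no measurement. Let $|R\rangle$ denote each particle's own outer site, and drive both with $-iH=J(t)(|C\rangle\langle R|-|R\rangle\langle C|)$. This is ordinary hopping up to the phase of $|C\rangle$. For

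$$
\psi=A|RR\rangle+B\frac{|RC\rangle+|CR\rangle}{\sqrt2}+\zeta|CC\rangle ,
$$

Eq. (1) becomes

$$
\dot A=-\sqrt2JB,\qquad \dot B=\sqrt2J(A-\zeta),\qquad\dot\zeta=\sqrt2JB-\gamma\zeta/2 .
$$

We start from $(\sqrt{1-\zeta}\,|R\rangle+\sqrt\zeta\,|C\rangle)^{\otimes2}$ with $\zeta=2/(\gamma T+8)$ and apply the pulse

$$
J(t)=\frac{\gamma\zeta}{2\sqrt2\,B(t)},\qquad B(t)^2=2\zeta(1-\zeta)+(1-2\zeta)\gamma\zeta t-\frac{(\gamma\zeta t)^2}{4}. \tag{11}
$$

Substitution shows that $\zeta$ stays constant and that $A=1-\zeta-\gamma\zeta t/2$ decreases to $3\zeta$. Hence $B$ increases and $J$ decreases.

The real symmetric coefficient matrix of $\psi$ has determinant $A\zeta-B^2/2\le0$. Its trace therefore equals $\Delta$, giving $\Delta(T)=4\zeta$. The final squared norm is $1-\gamma T\zeta^2=1-2\zeta+8\zeta^2$. Local unitaries map the Schmidt bases onto the internal qubit states, and we obtain $F=(s+\sigma)^2/2=1-2\zeta$. This proves Eq. (7).

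***Controlled-Z gates.—*** We use the process fidelity $F$, obtained by entangling each input qubit with a local reference and comparing the output with the ideal one. We write $\eta=1-F$.

Suppose first that both particles can be measured. The ideal output has two equal Schmidt coefficients, so Eq. (10) applies. Conversely, one Bell pair and one classical bit in each direction implement a CZ gate [14]. The state prepared by Eq. (11) is a superposition of this Bell pair and its phase-flipped partner. The latter produces the gate followed by a Pauli $Z$ error, which does not contribute to $F$. The optimal process fidelity is thus exactly Eq. (7).

The other two cases need a quantity that is sensitive to the conditional phase. We use a two-copy invariant of the type studied in Ref. [15]. Given four vectors $\psi_{ij}$ of norm at most one, introduce molecular registers $m_0,m_1$ and atomic registers $a_0,a_1$, and set

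$$
u=\psi_{00}^{m_0a_0}\otimes\psi_{11}^{m_1a_1},\qquad w=\psi_{01}^{m_0a_1}\otimes\psi_{10}^{m_1a_0},\qquad x=\operatorname{Re}\langle w|u\rangle . \tag{12}
$$

Local unitaries leave $x$ unchanged. It equals $1$ for the product inputs $|ij\rangle$ and $-1$ for the outputs $(-1)^{ij}|ij\rangle$.

Let $g_{ij}$ be the contraction of the other three vectors, so that $x=\operatorname{Re}\langle g_{ij}|\psi_{ij}\rangle$. With $z^2=\sum\|\Pi\psi_{ij}\|^2$, we claim that

$$
N\equiv\Big(\sum_{ij}\|\Pi g_{ij}\|^2\Big)^{1/2}\le\sqrt{1-x^2}+3\pi z. \tag{13}
$$

To prove this, we complete each $\psi_{ij}$ to a unit vector by adding a component in its own new pair of nonreactive levels. This changes none of $x$, $g_{ij}$ and $z$.

Assume first that $z=0$. Define $\alpha_{ij}=\|P_m\psi_{ij}\|^2$ and $\beta_{ij}=\|P_a\psi_{ij}\|^2$. Then $\omega_{ij}=1-\alpha_{ij}-\beta_{ij}$ is the weight with both particles outside the reactive site. Put

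$$
p=\alpha_{01}\beta_{10}+\alpha_{10}\beta_{01},\qquad q=\alpha_{00}\beta_{11}+\alpha_{11}\beta_{00}.
$$

Let $Q$ project onto the configurations in which at least one of the pairs $(m_0,a_0)$, $(m_1,a_1)$ has both particles inside. Define $Q'$ likewise for $(m_0,a_1)$, $(m_1,a_0)$. These projectors commute and satisfy $Qu=Q'w=0$, $\|Qw\|^2=p$ and $\|Q'u\|^2=q$. Thus $\langle w|u\rangle=\langle(1-Q)w|(1-Q')u\rangle$, and

$$
x^2\le(1-p)(1-q).
$$

Now $g_{00}$ is the contraction of $w$ with $\psi_{11}$. In $w$, placing $m_0$ and $a_0$ inside forces their partners $a_1$ and $m_1$ outside. This argument and its three analogues give

$$
\|\Pi g_{00}\|^2\le\alpha_{01}\beta_{10}\omega_{11},\qquad \|\Pi g_{11}\|^2\le\alpha_{10}\beta_{01}\omega_{00},
$$

$$
\|\Pi g_{01}\|^2\le\alpha_{00}\beta_{11}\omega_{10},\qquad \|\Pi g_{10}\|^2\le\alpha_{11}\beta_{00}\omega_{01}.
$$

The definitions of $p$ and $q$ imply $\omega_{00},\omega_{11}\le1-q$ and $\omega_{01},\omega_{10}\le1-p$. Consequently,

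$$
N^2+x^2\le p(1-q)+q(1-p)+(1-p)(1-q)\le1 .
$$

For $0<z<1$, rotate each vector onto its normalized projection in $\ker\Pi$. The four rotation angles $\arcsin\|\Pi\psi_{ij}\|$ sum to at most $\pi z$. Each $g_{ij}$ then moves by at most $\pi z$, so $N$ changes by at most $2\pi z$. The angle $\arccos x$ between $u$ and $w$ changes by at most $\pi z$. This proves Eq. (13) for $z<1$, and for $z\ge1$ it follows from $N\le2$.

If the four vectors evolve according to Eq. (1), then $\dot x\ge-\gamma zN/2$, and hence

$$
\dot x\ge-\frac\gamma2\Big(z\sqrt{1-x^2}+3\pi z^2\Big). \tag{14}
$$

To integrate this, let $\delta=3\pi L/2>0$, $\rho=1+2\delta$ and $Y=x+(3\pi\gamma/2)\int_0^tz^2dt'$. Since $\rho^2-Y^2>1-x^2$, the angle $\arccos(Y/\rho)$ grows at a rate of at most $\gamma z/2$. Moreover, $|Y/\rho-x|\le3\delta$. We conclude that

$$
\ell\ge\arccos x(T)-\arccos x(0)-O(\sqrt L), \tag{15}
$$

which also holds if $x$ has upward jumps. Here and below, the implied constants are independent of the dimensions and controls.

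Consider now a gate without measurements. The targets are $t_{ij}=(-1)^{ij}|ij\rangle|\mathrm{aux}\rangle$, with $|\mathrm{aux}\rangle$ a product state, for example both particles back on their own sites. For a suitable global phase, $\sum_{ij}\langle t_{ij}|\psi_{ij}\rangle=4\sqrt F$.

It follows that $L\le4\eta$ and that the completed unit vectors obey $\sum\|\psi_{ij}-t_{ij}\|^2\le8\eta$. The targets have $u=-w$, so $2+2x(T)=\|u+w\|^2\le32\eta$. Equations (15) and (2) give $\pi-O(\sqrt\eta)\le\sqrt{\gamma T\eta}$, that is,

$$
\eta\ge\frac{\pi^2}{\gamma T}-O\big((\gamma T)^{-3/2}\big). \tag{16}
$$

The blockade gate of Ref. [9] acts as $\mathrm{diag}(1,-1,1,c_\pi)$. After a local phase correction, it has $F=(3+c_\pi)^2/16$ and attains the leading term. No pulse shape or auxiliary level can improve on that term.

Finally, suppose that only the atom is measured, and allow the auxiliary systems to end in any state. For the four inputs $|i,\pm\rangle$, with $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, the reaction probabilities sum to at most $4\eta$. We fix a sign for which the two inputs $i=0,1$ have $L\le2\eta$.

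In each branch, let $\nu_r=\max_i\|\psi_i\|^2$, and let $\mu_0,\mu_1$ be the maximizers in Eq. (5). We apply Eq. (13) to $\psi_{i0}=\psi_i/\sqrt{\nu_r}$ and $\psi_{i1}=\mu_i\otimes o$, where $o$ is a nonreactive atomic state. Then $x=h_r/\nu_r$, $g_{00}=M\psi_1/\sqrt{\nu_r}$ and $g_{10}=M^\dagger\psi_0/\sqrt{\nu_r}$, which gives

$$
\dot h_r\ge-\frac\gamma2\Big(z_r\sqrt{\nu_r-h_r^2/\nu_r}+3\pi z_r^2\Big).
$$

Let $\nu=\sup_t\sum_r\nu_r\ge1$. By Cauchy–Schwarz, $\bar x=\sum_rh_r/\nu$ obeys Eq. (14), and measurements can only increase it.

It remains to find the endpoints of $\bar x$. Project the final state, including the references, onto the ideal gate output in each branch. The remainders have total squared norm at most $\eta$. Hence the final $\psi_i$ lie within total squared distance $4\eta$ of vectors $\mathrm{CZ}|i,\pm\rangle\otimes\chi_r$, where $\sum_r\|\chi_r\|^2=F$.

These two vectors have equal norms and orthogonal atomic qubit states, so they have $h=0$. At time $T$ we therefore have $\sum_rh_r=O(\sqrt\eta)$ and $\sum_r\nu_r\le1+O(\sqrt\eta)$. At earlier times, $\sum_r\nu_r$ exceeds its final value by at most $L$. Thus $\bar x$ falls from $1-O(\sqrt\eta)$ to $O(\sqrt\eta)$. Equations (15) and (2) yield $\pi/2-O(\eta^{1/4})\le\sqrt{\gamma T\eta/2}$, or

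$$
\eta\ge\frac{\pi^2/2-o(1)}{\gamma T}. \tag{17}
$$

To attain this bound, expose the molecular state $|1\rangle$ and drive the atom with $\theta=\pi/2$, regardless of its internal state. Withdraw the molecule and apply $Z$ to the atomic qubit if the atom is at $R$. Then measure its position in the basis $(|C\rangle\pm|R\rangle)/\sqrt2$ and correct the resulting sign on the molecule. The fidelity is $(1+c_{\pi/2})^2/4$, which matches Eq. (17) by Eq. (3).

***Dissipative quantum state engineering.—*** The readout protocol preserves the rotational label of the molecule. Flipping the molecule whenever the answer is $1$ therefore resets it to $|0\rangle$. If the first exposed state is chosen at random, the failure probability approaches $4/(\gamma T+8)$ for every input state. This removes a rotational excitation in a single run, whereas the pulsed scheme of Ref. [2] uses two CZ gates for each weak decay step. We do not claim that this reset is optimal.

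***Experimental parameters.—*** For NaK + Na, we take the estimate $\gamma=5\times10^4\,\mathrm{s}^{-1}$ of Ref. [2]. At $T=10\,$ms, the optimal readout and Bell-state errors are $0.79\%$. To leading order, the CZ error is $0.99\%$ with atomic measurements and $2.0\%$ without measurements.

The optimal pulse needs only moderate hopping. Its largest value is $J(0)=\gamma/\sqrt{8(\gamma T+6)}$, which is below $\gamma/50$ for $\gamma T\ge307$. At that point, corresponding to $T=6.1\,$ms, the Bell fidelity is $0.987$, compared with $0.913$ in Ref. [2]. This comparison is at equal $\gamma/J$ and excludes the initial and final local rotations. At equal duration, Eq. (7) shows that no protocol does better.

A state-independent background loss of rate $\Gamma\ll\gamma$ multiplies all fidelities by $e^{-\Gamma T}$. Optimizing $T$ then gives leading errors of $4\sqrt{\Gamma/\gamma}$ for readout and Bell states, and $2\pi\sqrt{\Gamma/\gamma}$ for the measurement-free gate. For $\Gamma=1\,\mathrm{s}^{-1}$, these are $1.8\%$ and $2.8\%$.

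In summary, we have found the exact limits on readout and entanglement by two-body loss, together with the sharp asymptotic CZ error for three levels of measurement capability. The results apply to any system described by Eq. (1) with ideal local control. Our readout protocol concerns the internal state of a molecule. It does not improve the detection of its mere presence, since an empty site cannot be exposed to the atom. For measurement-free gates that leave their auxiliary systems entangled, we have only shown that the optimal constant lies between $\pi^2/2$ and $\pi^2$. Determining it, and including an elastic on-site interaction, are natural next steps.
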